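\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wt}{\widetilde}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Supermodular Arc-covering with Capacities:\\
Degree-constrained Highly-connected Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'erczi and Frank characterized the degree-sequences of simple
$k$-node-connected digraphs and solved the corresponding augmentation problem.
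They left open, already for $k=1$, the version in which the degrees are only
confined to intervals. We solve it for every $k$ and every initial digraph, by
showing that the signed degree vectors of the feasible augmentations are the
integer points of a base polyhedron. One may also bound the difference of the
two degrees of each node, and confine their sum to an interval of positive
length. In particular, a smallest augmentation to a simple Eulerian
$k$-connected digraph can be found in polynomial time. The augmentation
theorems hold for mixed connectivity, where a node counts as $\ell$ arcs and
$\mu$ parallel arcs are permitted, whenever $\ell\le\mu$. For all fixed
$\ell>\mu$, the degree-specified augmentation problem is NP-complete.
\end{abstract}

\section{Introduction}\label{intro}

Which degree-sequences belong to a graph that is both simple and highly
connected? For undirected graphs, the answer is due to Edmonds \cite{Edmonds}
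in the case of edge-connectivity and to Wang and Kleitman \cite{WK} in the case
of node-connectivity. The directed question was settled much later, for strong
connectivity by Hong, Liu, and Lai \cite{HLL}, and for $k$-node-connectivity by
B\'erczi and Frank \cite{BF3}.

Let $V$ be a set of $n\ge2$ nodes. A digraph on $V$ is {\bf simple} if it has
no loops and has at most one arc from $u$ to $v$ for all $u,v\in V$; the arcs
$uv$ and $vu$ may both be present. It is {\bf $k$-connected} if $k\le n-1$ and
it stays strongly connected after the deletion of any fewer than $k$ nodes. We
write $\delta_D(v)$ for the out-degree and $\varrho_D(v)$ for the in-degree of
$v$, and say that $D$ {\bf fits} $(m_o,m_i)$ if $\delta_D=m_o$ and
$\varrho_D=m_i$. The sum of a function $m$ over a set $X$ is denoted by
$\wt m(X)$.

\begin{theorem}[B\'erczi and Frank \cite{BF3}]\label{BF}
Let $1\le k\le n-1$, and assume that some simple digraph with $\gamma$ arcs
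fits $(m_o,m_i)$. Such a digraph can be chosen $k$-connected if and only if
\[
\wt m_o(Z)+\wt m_i(X)-\gamma+k\le |Z||X|
\]
for any two distinct proper subsets $Z,X$ of $V$.
\end{theorem}

They derived this from an augmentation theorem, which tells when a simple
digraph $D_0$ can be extended to a simple $k$-connected digraph $D_0+D$ with
$D$ fitting $(m_o,m_i)$. In both results the degrees are given exactly. The
introduction of \cite{BF3} raises the problem of replacing the exact values by
lower and upper bounds, and notes that it is unsolved for $k=1$ as well. The
first aim of this paper is to solve that problem.

A {\bf degree-constraint} consists of non-negative integer-valued functions
$f_o\le g_o$ and $f_i\le g_i$ on $V$, and integers $0\le\alpha\le\beta$. A
digraph $D$ {\bf meets} it if $f_o\le\delta_D\le g_o$,
$f_i\le\varrho_D\le g_i$, and the number of arcs of $D$ lies between $\alpha$
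and $\beta$. For $Z,X\subseteq V$, let
\begin{equation}\label{Lambda}
\begin{split}
\Lambda(Z,X):=\max\{\ &\wt f_o(Z)-\wt g_i(V-X),\quad \wt f_i(X)-\wt g_o(V-Z),\\
&\wt f_o(Z)+\wt f_i(X)-\beta,\quad \alpha-\wt g_o(V-Z)-\wt g_i(V-X)\ \}.
\end{split}
\end{equation}
Since all degrees of a $k$-connected digraph are at least $k$, the assumption
$f_o,f_i\ge k$ below is no restriction.

\begin{theorem}\label{first}
Let $k\ge1$, and assume that some simple digraph meets a degree-constraint in
which $f_o,f_i\ge k$. Such a digraph can be chosen $k$-connected if and only if
\[
\Lambda(Z,X)+k\le |Z||X|
\]
for any two proper subsets $Z,X$ of $V$.
\end{theorem}

Theorem \ref{first} is proved in Section \ref{synthesis}. It is a consequence
of results that go further in three respects.

First, the initial digraph may be arbitrary. The vectors
$(\delta_D,-\varrho_D)$ for which $D_0+D$ is simple and $k$-connected turn out
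to be exactly the integer points of an explicit base polyhedron. This yields a
characterization for the degree-constrained augmentation problem (Theorem
\ref{main}) that contains the augmentation theorem of \cite{BF3}.

Second, the two degrees of a node may be tied to each other. In Theorem
\ref{four}, besides the out-degree and the in-degree, we bound the {\bf net
degree} $\delta_D(v)-\varrho_D(v)$ and the {\bf total degree}
$\delta_D(v)+\varrho_D(v)$ of every node. The only condition is that the lower
and the upper bound on a total degree differ. All these problems are solvable
in polynomial time, and so is the problem of making a digraph simple, Eulerian
and $k$-connected with a minimum number of new arcs.

Third, we work with mixed connectivity, in which deleting a node costs as much
as deleting $\ell$ arcs, and with digraphs having at most $\mu$ parallel arcs.
The setting of \cite{BF3} is $\ell=\mu=1$. The augmentation theorems hold
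whenever $\ell\le\mu$. Unless P${}={}$NP, this is the whole tractable range,
since for all fixed $\ell>\mu$ the problem is NP-complete even with exactly
specified degrees (Theorem \ref{hard}).

As in \cite{BF3}, the framework is that of the following theorem, whose terms
are explained in Section \ref{notation}.

\begin{theorem}[Frank and Jord\'an \cite{FJ}]\label{FJ}
Let $p$ be a non-negative, integer-valued, positively crossing supermodular
function on pairs. The minimum of $x(S,T)$ over the integer covers $x$ of $p$
equals the maximum of $\wt p(\cF)$ over the independent families $\cF$ of
pairs.
\end{theorem}

Upper bounds on $x$ make this covering problem NP-hard in general \cite{BF1}.
B\'erczi and Frank enforce simplicity by building the specified degrees into
$p$, so their construction needs these degrees in advance. We leave $p$ as it
is, and use instead the fact that parallel arcs are of no help for
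node-connectivity. Section \ref{cover} describes the degree vectors of the
covers $x\le c$ whenever the part of a cover exceeding $c$ can be discarded.

Several earlier works are close to ours. In \cite{BF1}, B\'erczi and Frank
treat degree-constrained simple bipartite graphs covering an intersecting
supermodular set-function. The passage from a base polyhedron to four
inequalities like those in \eqref{Lambda} follows that paper. Kobayashi and
Takazawa \cite{KT} proved that the degree-sequences of the square-free
2-matchings of a bipartite graph form a jump system, which is a forerunner of
Theorem \ref{base}. Makai \cite{Makai} extended Theorem \ref{FJ} to certain
cost functions by linear programming methods. The Eulerian problem for $k=1$ is
covered by results of Dabrowski, Golovach, van 't Hof, and Paulusma
\cite{DGHP}. Mixed connectivity was introduced, for undirected graphs, by
Kaneko and Ota \cite{KO}.

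One natural case is not settled here. We handle exactly specified total degrees
only when there is no initial digraph and no further constraint (Corollary
\ref{total}); for general $D_0$ we do not know the complexity of this problem.
Note also that our algorithms rely on the ellipsoid method.

\subsection{Notions and notation}\label{notation}

We write $t^+:=\max\{0,t\}$, we use $\subset$ for proper inclusion, and $\chi$
stands for characteristic vectors.

Let $S$ and $T$ be disjoint non-empty finite sets. The elements $st$ of
$S\times T$ are called arcs. For $x:S\times T\to\mathbb R$, $A\subseteq S$ and
$B\subseteq T$, let $x(A,B)$ be the sum of $x$ over $A\times B$. The {\bf
signed degree vector} $\partial x$ of $x$ is defined on $S\cup T$ by
$\partial x(s):=x(s,T)$ for $s\in S$ and $\partial x(t):=-x(S,t)$ for $t\in T$.
For $Z\subseteq S$ and $X\subseteq T$, we have
\begin{equation}\label{boundary}
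\wt{\partial x}\bigl(Z\cup(T-X)\bigr)=x(Z,X)-x(S-Z,T-X).
\end{equation}

A {\bf pair} $R=(A,B)$ consists of non-empty sets $A\subseteq S$ and
$B\subseteq T$. We identify it with the arc set $A\times B$ and write
$x(R):=x(A,B)$. A family of pairs is {\bf independent} if its members are
pairwise disjoint as arc sets. For $R=(A,B)$ and $R'=(A',B')$, let
$R\preceq R'$ mean that $A\subseteq A'$ and $B\supseteq B'$. Two pairs are {\bf
crossing} if they have a common arc and are incomparable in this partial order.
In that case, let $R\sqcap R':=(A\cap A',B\cup B')$ and
$R\sqcup R':=(A\cup A',B\cap B')$. Then
\begin{equation}\label{sub}
x(R\sqcap R')+x(R\sqcup R')\le x(R)+x(R')\quad\text{for every }x\ge0.
\end{equation}
A function $p$ on the pairs is {\bf positively crossing supermodular} if
$p(R)+p(R')\le p(R\sqcap R')+p(R\sqcup R')$ for all crossing $R,R'$ with
$p(R)>0$ and $p(R')>0$. A {\bf cover} of $p$ is a real vector $x\ge0$ with
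$x(R)\ge p(R)$ for every pair $R$. For $U\subseteq S$ and $Y\subseteq T$, let
\[
\nu(U,Y):=\max\{\wt p(\cF):\ \cF\text{ is an independent family of pairs
contained in }U\times Y\},
\]
where $\cF$ may be empty. If $x\ge0$ satisfies $x(R)\ge p(R)$ for the pairs
contained in $U\times Y$, then clearly $x(U,Y)\ge\nu(U,Y)$.

The {\bf base polyhedron} of a submodular set-function $b$ on $S\cup T$ with
$b(\emptyset)=0$ is
\[
\cB(b):=\{z:\ \wt z(K)\le b(K)\text{ for all }K\subseteq S\cup T,\ \
\wt z(S\cup T)=b(S\cup T)\}.
\]
We need the following facts about generalized polymatroids (g-polymatroids);
see \cite{FT} or \cite[Chapter 14]{book}. If $b$ is integer-valued, then
$\cB(b)$ is an integral g-polymatroid, and the maximum of $\wt z(K)$ over it is
$b(K)$. A non-empty polytope defined by integer lower and upper bounds on
$\wt z(K)$ for the members $K$ of a laminar family is also an integral
g-polymatroid. Two integral g-polymatroids $\Pi_1,\Pi_2$ intersect if and only
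if
\begin{equation}\label{gpoly}
\min_{z\in\Pi_1}\wt z(K)\le\max_{z\in\Pi_2}\wt z(K)\quad\text{and}\quad
\min_{z\in\Pi_2}\wt z(K)\le\max_{z\in\Pi_1}\wt z(K)\quad\text{for every }K,
\end{equation}
and their intersection is then an integral polyhedron.

\section{Covering with ample capacities}\label{cover}

In this section, $p$ is a non-negative, integer-valued, positively crossing
supermodular function on pairs. Call a capacity function
$c:S\times T\to\mathbb Z_+$ {\bf ample} for $p$ if the componentwise minimum
$\min\{x,c\}$ is a cover of $p$ for every integer cover $x$ of $p$. Let
\begin{equation}\label{bdef}
b(Z,X):=c(Z,X)-\nu(S-Z,T-X)\qquad(Z\subseteq S,\ X\subseteq T).
\end{equation}
We also regard $b$ as a set-function on $S\cup T$ by letting
$b(K):=b(S\cap K,\,T-K)$. Note that $b(\emptyset)=b(S\cup T)=0$.

\begin{theorem}\label{base}
Let $c$ be ample for $p$, and let $P$ be the polytope of the covers $x$ of $p$
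with $x\le c$.

\medskip\noindent{\bf (A)} The set-function $b$ is submodular, and
$\{\partial x:x\in P\}=\cB(b)$.

\medskip\noindent{\bf (B)} Every integer point of $\cB(b)$ is the signed degree
vector of an integer point of $P$.
\end{theorem}

The polytope $P$ itself need not be integral. We prove the two parts in the
next two subsections.

\subsection{Fractional covers}

\begin{lemma}\label{truncate}
If $c$ is ample for $p$, then $\min\{x,c\}$ is a cover of $p$ for every real
cover $x$ of $p$.
\end{lemma}

\begin{proof}
We lower the entries of $x$ one at a time. It is enough to show that
$c(e)+\wt x(R-e)\ge p(R)$ for every cover $x$, every pair $R$, and every arc
$e\in R$.

Let $p'$ agree with $p$ on the pairs contained in the arc set $R-e$, and let it
be zero on the other pairs. The meet and the join of two crossing pairs lie in
their union, so $p'$ is positively crossing supermodular. Theorem \ref{FJ}
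gives an integer cover $x'$ of $p'$ and an independent family $\cF$ of pairs
contained in $R-e$ such that $x'(S,T)=\wt p(\cF)$. Let $x''$ be equal to $x'$
on $R-e$ and to the maximum value of $p$ on every other arc. Then $x''$ is an
integer cover of $p$, and hence so is $\min\{x'',c\}$. Therefore
\[
p(R)\le c(e)+\wt{x'}(R-e)\le c(e)+\wt p(\cF)\le c(e)+\wt x(R-e).\qedhere
\]
\end{proof}

For $\pi:S\cup T\to\mathbb R$ and a real number $\theta$, let $K_\theta$ be the
set of elements of $S\cup T$ where $\pi>\theta$, and let $U_\theta:=S-K_\theta$
and $Y_\theta:=T\cap K_\theta$. The integrals below are taken over the real
line, and the integrands vanish outside a bounded interval. The next proof
refines the method of \cite{FJ}: we uncross a family of pairs and split it into
antichains, but each antichain is now tied to a level of $\pi$.

\begin{lemma}\label{levels}
Let $w(st):=(\pi(t)-\pi(s))^+$. Then
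\[
\min\{w\cdot x:\ x\text{ is a cover of }p\}=\int\nu(U_\theta,Y_\theta)\,d\theta .
\]
\end{lemma}

\begin{proof}
As $w\cdot x=\int x(U_\theta,Y_\theta)\,d\theta$, the minimum is at least the
right-hand side. By linear programming duality, the minimum equals the maximum
of $\sum_R y(R)p(R)$ over the functions $y\ge0$ on the pairs that satisfy
\begin{equation}\label{dual}
\sum_{R\ni e}y(R)\le w(e)\quad\text{for every arc }e.
\end{equation}
These functions form a compact set. Let $h(A,B):=|A|-|B|$, and among the
optimal $y$ choose one for which $\sum_R y(R)h(R)^2$ is largest. Let $\cR$ be
the family of pairs $R$ with $y(R)>0$ and $p(R)>0$.

No two members $R,R'$ of $\cR$ cross. For otherwise we could decrease $y(R)$
and $y(R')$ by a small positive amount, and increase $y(R\sqcap R')$ and
$y(R\sqcup R')$ by the same amount. This keeps $y$ feasible by \eqref{sub}, and
optimal by supermodularity. Since
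$h(R\sqcap R')+h(R\sqcup R')=h(R)+h(R')$ and
$h(R\sqcap R')<\min\{h(R),h(R')\}$, it strictly increases $\sum_R y(R)h(R)^2$,
a contradiction.

Going upwards in the partial order, define for each $R=(A,B)\in\cR$
\[
\sigma(R):=\max\bigl(\{\pi(s):s\in A\}\cup
\{\sigma(R')+y(R'):R'\in\cR,\ R'\prec R\}\bigr),
\]
and let $I(R)$ be the interval $[\sigma(R),\,\sigma(R)+y(R))$. Distinct
comparable members of $\cR$ receive disjoint intervals.

\begin{claim}\label{window}
If $\theta\in I(R)$, then $R\subseteq U_\theta\times Y_\theta$.
\end{claim}

\begin{proof}
Let $R=(A,B)$. For $s\in A$ we have $\pi(s)\le\sigma(R)\le\theta$, so
$A\subseteq U_\theta$. By tracing back the maxima in the definition of
$\sigma$, we find a chain $R_1\prec\dots\prec R_q=R$ in $\cR$ and an element
$s$ of the first set of $R_1$ such that
\[
\sigma(R)+y(R)=\pi(s)+y(R_1)+\dots+y(R_q).
\]
Let $t\in B$. The arc $st$ belongs to every $R_j$, so \eqref{dual} gives
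$0<\sum_j y(R_j)\le(\pi(t)-\pi(s))^+$. Hence
$\theta<\sigma(R)+y(R)\le\pi(t)$, that is, $t\in Y_\theta$.
\end{proof}

The members of $\cF_\theta:=\{R\in\cR:\theta\in I(R)\}$ are pairwise
incomparable and do not cross, so $\cF_\theta$ is independent. By Claim
\ref{window},
\[
\sum_R y(R)p(R)=\int\wt p(\cF_\theta)\,d\theta
\le\int\nu(U_\theta,Y_\theta)\,d\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{base} (A)]
For any $\pi:S\cup T\to\mathbb R$, with $w$ as in Lemma \ref{levels}, we have
\[
\pi\cdot\partial x=\sum_{st}(\pi(s)-\pi(t))^+x(st)-w\cdot x .
\]
Take a cover minimizing $w\cdot x$, truncate it at $c$, and then raise it to
$c$ on the arcs $st$ with $\pi(s)>\pi(t)$. By Lemma \ref{truncate}, the result
lies in $P$. It still minimizes $w\cdot x$, and it also maximizes the first sum
over $P$, the value of that sum being
$\int c(S\cap K_\theta,T-K_\theta)\,d\theta$. So Lemma \ref{levels} gives
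\begin{equation}\label{support}
\max\{\pi\cdot\partial x:\ x\in P\}=\int b(K_\theta)\,d\theta .
\end{equation}

The rest is the usual link between submodularity and convexity
\cite{Lovasz83}. For $\pi=\chi_K$, the right-hand side of \eqref{support} is
$b(K)$, and for $\pi=\chi_K+\chi_{K'}$ it is $b(K\cup K')+b(K\cap K')$. As the
left-hand side is subadditive in $\pi$, the function $b$ is submodular. The
case $\pi=\chi_K$ also shows that $\partial x\in\cB(b)$ for all $x\in P$.
Conversely, if $z\in\cB(b)$, then $\wt z(S\cup T)=0$, and so
$\pi\cdot z=\int\wt z(K_\theta)\,d\theta\le\int b(K_\theta)\,d\theta$ for every
$\pi$. By \eqref{support}, no hyperplane strictly separates $z$ from the
polytope $\{\partial x:x\in P\}$, and hence $z$ belongs to it.
\end{proof}

\subsection{Integer covers}

\begin{lemma}\label{fix}
Let $c$ be ample for $p$, and let $x\in P$ be such that $\partial x$ is
integral. Let $x_0$ be an integer vector with $0\le x_0\le x$, and let $e$ be
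an arc with $x_0(e)<x(e)$. Then there is an $x^*\in P$ with
$\partial x^*=\partial x$ and $x^*\ge x_0+\chi_e$.
\end{lemma}

\begin{proof}
Let $x_1:=x_0+\chi_e$. As $c$ is integral, $x_1\le c$. Define $c':=c-x_1$ and
$p'(R):=(p(R)-x_1(R))^+$. By \eqref{sub}, $p'$ is positively crossing
supermodular. A vector $y\ge0$ covers $p'$ precisely if $y+x_1$ covers $p$, and
$\min\{y,c'\}+x_1=\min\{y+x_1,c\}$. Hence $c'$ is ample for $p'$. Let $\nu'$
and $b'$ be the functions belonging to $p'$ and $c'$.

Consider $x':=x-x_1$. We have $x'\le c'$ and $x'(e)>-1$, and all the other
entries of $x'$ are non-negative. Let $Z\subseteq S$ and $X\subseteq T$, and
let $\cF$ be a family attaining $\nu'(S-Z,T-X)$ on whose members $p'$ is
positive. Then $x'(R)\ge p'(R)$ for $R\in\cF$, and the sum of $x'$ over the
remaining arcs of $(S-Z)\times(T-X)$ is greater than $-1$. Therefore
\[
x'(Z,X)-x'(S-Z,T-X)<c'(Z,X)-\nu'(S-Z,T-X)+1=b'(Z,X)+1 .
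\]
By \eqref{boundary}, the left-hand side is a sum of entries of the integer
vector $\partial x'$, so it is at most $b'(Z,X)$. Thus
$\partial x'\in\cB(b')$. By Part (A), there is a cover $y\le c'$ of $p'$ with
$\partial y=\partial x'$, and $x^*:=y+x_1$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{base} (B)]
Let $z\in\cB(b)$ be integral. By Part (A), $z=\partial x$ for some $x\in P$.
Start with $x_0:=\lfloor x\rfloor$. As long as $x\ne x_0$, apply Lemma
\ref{fix}, and replace $x$ by $x^*$ and $x_0$ by $x_0+\chi_e$. Each round
increases $x_0(S,T)$ by one and leaves $x(S,T)=\wt z(S)$ unchanged. So we reach
$x=x_0$ in fewer than $|S||T|$ rounds.
\end{proof}

\section{Node-connectivity and mixed connectivity}\label{augment}

Let $\ell$ and $\mu$ be positive integers, and let $k\ge0$ be an integer. A
digraph is {\bf $\mu$-simple} if it has no loops and has at most $\mu$ arcs
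from $u$ to $v$ for all $u,v\in V$. Let $d_H(A,B)$ denote the number of arcs of
a digraph $H$ with tail in $A$ and head in $B$. We call $H$ {\bf
$(k,\ell)$-connected} if
\begin{equation}\label{mixed}
d_H(A,B)+\ell\,|V-(A\cup B)|\ge k\quad
\text{for all disjoint non-empty }A,B\subset V.
\end{equation}
By the max-flow min-cut theorem, this means that from any node to any other
there are $k$ arc-disjoint paths such that each remaining node lies on at most
$\ell$ of them. For $k\le n-1$, a simple digraph is $(k,1)$-connected if and
only if it is $k$-connected (see \cite{FJ,BF3}). For $\ell\ge k$, the notion
coincides with $k$-edge-connectivity.

Fix a $\mu$-simple initial digraph $D_0$ on $V$, and write $d_0$ for
$d_{D_0}$. A digraph $D$ on $V$ is {\bf feasible} if $D_0+D$ is $\mu$-simple
and $(k,\ell)$-connected. Applying \eqref{mixed} to two singletons shows that a
feasible digraph can exist only if
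\begin{equation}\label{kmax}
k\le\ell(n-2)+\mu,
\end{equation}
and we assume this from now on.

\subsection{Degree-constrained connectivity augmentation}

Let $S$ and $T$ be two copies of $V$, whose subsets we identify with those of
$V$. Define
\[
p(A,B):=\bigl(k-\ell\,|V-(A\cup B)|-d_0(A,B)\bigr)^+
\quad\text{if }A\cap B=\emptyset,
\]
and $p(A,B):=0$ otherwise. Let $c(uv):=\mu-d_0(u,v)$ for $u\ne v$, and let
$c(vv):=0$. In the rest of the paper, $\nu$, $b$ and $P$ refer to this $p$ and
$c$. The integer points of $P$ are exactly the arc multiplicity vectors of the
feasible digraphs, so we call the points of $P$ {\bf fractional
augmentations}.

\begin{lemma}\label{ample}
The function $p$ is positively crossing supermodular. If $\ell\le\mu$, then $c$
is ample for $p$.
\end{lemma}

\begin{proof}
If each of two crossing pairs consists of two disjoint subsets of $V$, then the
same holds for their meet and their join. The sum of the values $|A|+|B|$ is
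the same for the meet and the join as for the original pairs. So the first
statement follows from \eqref{sub}, applied to $d_0$.

Let $x$ be an integer cover of $p$, and let $H$ be the $(k,\ell)$-connected
digraph obtained by adding the corresponding arcs to $D_0$. Loops can obviously
be deleted. It remains to show that if $H$ has more than $\mu$ arcs from $u$ to
$v\ne u$, then the digraph $H'$ obtained by deleting one of them satisfies
\eqref{mixed}. Only the pairs with $u\in A$ and $v\in B$ are affected. Let
$W:=V-(A\cup B)$. If $|A|\ge2$, then
\[
d_{H'}(A,B)+\ell|W|\ge d_H(A-u,B)+\mu+\ell|W|\ge d_H(A-u,B)+\ell(|W|+1)\ge k .
\]
The case $|B|\ge2$ is symmetric, and for $|A|=|B|=1$ the inequality follows
from \eqref{kmax}.
\end{proof}

\begin{theorem}\label{main}
Let $\ell\le\mu$. The vectors $(\delta_D,-\varrho_D)$ of the feasible digraphs
$D$ are exactly the integer points of the base polyhedron $\cB(b)$. A
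degree-constraint is met by a feasible digraph if and only if
\begin{equation}\label{maincond}
\Lambda(Z,X)+\wt p(\cF)\le c(Z,X)
\end{equation}
for all $Z,X\subseteq V$ and every independent family $\cF$ of pairs $(A,B)$
with $A\subseteq V-Z$ and $B\subseteq V-X$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{ample} and Theorem \ref{base}.
Condition \eqref{maincond} says that $\Lambda(Z,X)\le b(Z,X)$ for all $Z$ and
$X$.

Necessity. If any digraph with $\gamma$ arcs fits $(m_o,m_i)$ and meets the
degree-constraint, then
\begin{equation}\label{fourways}
\begin{split}
\Lambda(Z,X)&\le\wt m_o(Z)-\wt m_i(V-X)=\wt m_i(X)-\wt m_o(V-Z)\\
&=\wt m_o(Z)+\wt m_i(X)-\gamma=\gamma-\wt m_o(V-Z)-\wt m_i(V-X),
\end{split}
\end{equation}
since the four equal expressions dominate the four terms of \eqref{Lambda},
respectively. If the digraph is feasible, then $(m_o,-m_i)\in\cB(b)$, so the
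first expression is at most $b(Z,X)$.

Sufficiency. Let $\Pi$ be the set of real vectors $z=(m_o,-m_i)$ with
$f_o\le m_o\le g_o$, $f_i\le m_i\le g_i$, and $\alpha\le\wt m_o(V)\le\beta$.
Since $b(V,\emptyset)=b(\emptyset,V)=0$, the condition gives
$\wt f_o(V)\le\beta$ and $\alpha\le\wt g_o(V)$. So $\Pi$ is non-empty, and
hence it is an integral g-polymatroid. Write an arbitrary subset of $S\cup T$
as $K=Z\cup(T-X)$, and let $K':=(S-Z)\cup X$ be its complement. Then
\begin{align*}
\min_{z\in\Pi}\wt z(K)&=\max\{\wt f_o(Z),\ \alpha-\wt g_o(V-Z)\}-\wt g_i(V-X)
\le\Lambda(Z,X)\le b(K)=\max_{z\in\cB(b)}\wt z(K),\\
\max_{z\in\Pi}\wt z(K')&=\min\{\wt g_o(V-Z),\ \beta-\wt f_o(Z)\}-\wt f_i(X)
\ge-\Lambda(Z,X)\ge-b(K)=\min_{z\in\cB(b)}\wt z(K').
\end{align*}
Thus \eqref{gpoly} holds, and $\Pi\cap\cB(b)$ contains an integer point. By the
first statement, this point comes from a feasible digraph.
\end{proof}

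\begin{remark}
For $\ell=\mu=1$, the number $c(Z,X)$ counts the arcs from $Z$ to $X$ in the
complement of $D_0$, and only pairs with $d_0(A,B)=0$ are needed in
\eqref{maincond}. Indeed, let $p(A,B)>0$ and let $D_0$ have an arc $uv$ from
$A$ to $B$. By \eqref{kmax}, $A$ and $B$ are not both singletons, so we can
pass to $(A-u,B)$ or to $(A,B-v)$, and this does not decrease $p$. When all
lower bounds equal the upper bounds, Theorem \ref{main} therefore becomes the
augmentation theorem of \cite{BF3}.
\end{remark}

\subsection{Bounds on net degrees and total degrees}

Suppose now that each node $v$ carries integer lower and upper bounds on the
four quantities
\[
\xi,\qquad\eta,\qquad\xi-\eta,\qquad\xi+\eta,
\]
where $\xi$ stands for the out-degree and $\eta$ for the in-degree of $v$ in
the augmenting digraph. The bounds on the last two quantities may be infinite.
Let $Q_v$ be the convex hull of the integer points $(\xi,\eta)$ that satisfy
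the bounds at $v$. We assume that $Q_v\ne\emptyset$.

The polygon $Q_v$ is again described by integer bounds on the four quantities.
To see this, add a finite bound on $\xi-\eta$ to a finite bound on $\xi+\eta$,
both written with $\le$, divide by two, and round the right-hand side down. Do
this in all of the at most four possible ways, and append the resulting bounds
on $\xi$ and $\eta$ to the system. No integer point is lost. At a non-integral
vertex of the new system, a bound on $\xi-\eta$ and a bound on $\xi+\eta$ would
both be tight, and the vertex would violate the inequality derived from them.
So the new system describes $Q_v$.

Let $v'\in S$ and $v''\in T$ be the two copies of $v$, and let $Q$ be the set
of vectors $z$ on $S\cup T$ with $(z(v'),-z(v''))\in Q_v$ for every $v\in V$.
The hypothesis of the next theorem is the familiar one that removes parity
obstacles in factor problems and in jump systems; compare \cite{Lovasz97}.

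\begin{theorem}\label{four}
Let $\ell\le\mu$, and assume that at each node the lower bound on the total
degree is smaller than the upper bound. The following are equivalent.

\medskip\noindent{\bf (A)} Some feasible digraph satisfies all the bounds.

\noindent{\bf (B)} Some fractional augmentation $x$ satisfies
$\partial x\in Q$.

\noindent{\bf (C)} For all functions $\pi_o,\pi_i:V\to\mathbb Z$,
\[
\sum_{v\in V}\min\{\pi_o(v)\xi-\pi_i(v)\eta:\ (\xi,\eta)\in Q_v\}\le
\sum_{j\in\mathbb Z}b\bigl(\{v:\pi_o(v)>j\},\ \{v:\pi_i(v)\le j\}\bigr).
\]
If there are no finite bounds on total degrees, then all vertices of
$\cB(b)\cap Q$ are integral.
\end{theorem}

\begin{proof}
By Theorem \ref{base}, (B) says that $\cB(b)\cap Q\ne\emptyset$. By
\eqref{support}, (C) says that no integer linear function strictly separates
these two rational polytopes. So (B) and (C) are equivalent, and clearly (A)
implies (B). For the converse, let $z$ be a vertex of $\cB(b)\cap Q$. By
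Theorem \ref{main}, it suffices to round $z$ to an integer point of
$\cB(b)\cap Q$.

Call $K\subseteq S\cup T$ tight if $\wt z(K)=b(K)$. By submodularity, tight
sets are closed under union and intersection. Take a maximal chain
$\emptyset=K_0\subset K_1\subset\dots\subset K_q=S\cup T$ of tight sets, and
call the sets $J_h:=K_h-K_{h-1}$ {\bf blocks}. Every tight set $K$ is a union
of blocks, because $K_{h-1}\cup(K\cap K_h)$ is tight. Let $F$ be the set of
elements where $z$ is not an integer. Consider the following equations for a
vector $\varepsilon$ that is zero outside $F$.

\medskip\noindent Type 1: $\wt\varepsilon(J\cap F)=0$, for each block $J$
meeting $F$.

\noindent Type 2: $\varepsilon(v')=-\varepsilon(v'')$, if $v',v''\in F$ and a
bound on the net degree of $v$ is tight at $z$.

\noindent Type 3: $\varepsilon(v')=\varepsilon(v'')$, if $v',v''\in F$ and a
bound on the total degree of $v$ is tight at $z$.

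\begin{claim}\label{cycles}
Each equation involves exactly two elements of $F$. Viewed as edges, the
equations form disjoint cycles covering $F$. The equations of a cycle have no
non-zero solution on that cycle, and at least one of them is of Type 3.
Moreover, $2z$ is integral.
\end{claim}

\begin{proof}
A tight bound at a node cannot involve exactly one non-integral coordinate. So
moving $z$ along a solution $\varepsilon$ preserves all tight inequalities. As
$z$ is a vertex, $\varepsilon=0$ is the only solution, and hence there are at
least $|F|$ equations.

The sum of $z$ over a block is an integer, so a block meeting $F$ contains at
least two elements of $F$. No node gives equations of both Type 2 and Type 3,
since then $(z(v'),-z(v''))$ would be a non-integral vertex of $Q_v$. So there
are at most $|F|/2$ equations of Type 1 and at most $|F|/2$ others. Equality
must hold in both counts. Thus the equations of Type 1 form a perfect matching
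of $F$, and so do the others. The union of the two matchings consists of cycles
of even length, possibly of length two.

Every equation has the form $\varepsilon(s)=\pm\varepsilon(t)$. As there is no
non-zero solution, the product of the signs along each cycle is $-1$. The sign
is negative for Types 1 and 2, and the length is even, so Type 3 occurs in each
cycle. Finally, the same relations hold for $z$ modulo 1. Going around a cycle,
we get $z(s)\equiv-z(s)\pmod 1$ for each $s\in F$.
\end{proof}

If there are no finite bounds on total degrees, then Claim \ref{cycles} forces
$F=\emptyset$, which proves the last statement of the theorem.

In general, omit from each cycle one equation of Type 3, belonging to a node
$v$, say. The remaining equations of the cycle have two opposite solutions with
entries $\pm\frac12$. Both violate the omitted equation. Writing
$(z(v'),-z(v''))=(\xi+\frac12,\eta+\frac12)$, we see that adding one of the two
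solutions to $z$ moves this point to $(\xi,\eta)$, and adding the other moves
it to $(\xi+1,\eta+1)$. The point lies on a face of $Q_v$ which is a segment of
slope $-1$ with integer ends, so $Q_v$ contains $(\xi+1,\eta)$ and
$(\xi,\eta+1)$. Consequently, both $(\xi,\eta)$ and $(\xi+1,\eta+1)$ satisfy
the bounds on the out-degree, the in-degree and the net degree. As the two
bounds on the total degree differ, one of these points satisfies those as well.
Choose the corresponding solution in each cycle, and let $\varepsilon$ be the
resulting vector.

The vector $z^*:=z+\varepsilon$ is integral. At each node with an equation that
was not omitted, the point moves to a nearest integer point along a face of the
polygon of that node, and this face is a segment with integer ends. Hence
$z^*\in Q$. To see that $z^*\in\cB(b)$, note first that the block sums are
unchanged. For any $K\subseteq S\cup T$ and any $h$, submodularity gives
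\[
\wt z(K\cap J_h)\le b\bigl(K_{h-1}\cup(K\cap K_h)\bigr)-b(K_{h-1})
\le b(K\cap K_h)-b(K\cap K_{h-1}).
\]
Since $|\wt\varepsilon(K\cap J_h)|\le\frac12$, the integer
$\wt{z^*}(K\cap J_h)$ is also at most the integer on the right. Summing over
$h$, we obtain $\wt{z^*}(K)\le b(K)$.
\end{proof}

The hypothesis cannot be dropped from Theorem \ref{four}. For example, let
$n=3$ and $k=\ell=\mu=1$, and let $D_0$ have no arcs. Giving the value $3/4$ to
every non-loop arc yields a fractional augmentation in which each total degree
is 3, but no digraph on three nodes has these total degrees.

\begin{corollary}\label{algo}
The digraphs in Theorems \ref{main} and \ref{four} can be found, or shown not
to exist, in polynomial time. Here $k$, $\ell$ and $\mu$ are part of the input,
and digraphs are given by their arc multiplicities.
\end{corollary}

\begin{proof}
The separation problem for $P$ is solved by one maximum flow computation for
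each ordered pair of nodes. By the ellipsoid method \cite{GLS}, we can
therefore optimize over $P$ subject to any explicitly listed further linear
constraints. Optimizing the coordinates of $\partial x$ lexicographically, we
find a vertex $z$ of $\cB(b)\cap\Pi$ or of $\cB(b)\cap Q$, if there is one. In
the first case, $z$ is integral. In the second case, we evaluate $b$ through
\eqref{support}, find the blocks by submodular function minimization
\cite{GLS}, and round $z$ as above. Finally, the proof of Theorem \ref{base}
(B) produces the digraph by solving at most $n^2$ further linear programs over
$P$.
\end{proof}

\begin{corollary}\label{euler}
Let $D_0$ be simple and let $1\le k\le n-1$. A digraph $D$ with a minimum
number of arcs for which $D_0+D$ is simple, Eulerian and $k$-connected can be
found in polynomial time. The minimum equals that of the fractional problem.
\end{corollary}

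\begin{proof}
Take $\ell=\mu=1$, let the out-degrees and the in-degrees range between $0$ and
$n-1$, and fix the net degree of each $v$ at
$\varrho_{D_0}(v)-\delta_{D_0}(v)$. The complement of $D_0$ shows that
$\cB(b)\cap Q$ is non-empty, and this polytope is integral by Theorem
\ref{four}. Find a vertex minimizing $\wt z(S)$, and proceed as in Corollary
\ref{algo}.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{main} and \ref{four} use only the two properties in
Lemma \ref{ample}. These also hold for $k$-edge-connectivity if $D_0$ is
$(k-1)$-edge-connected and $c(uv)=1$ for all $u\ne v$, since then $p\le1$. So
both theorems carry over to the other problem solved in \cite{BF3} for exact
degrees, that of raising the edge-connectivity by one with a simple augmenting
digraph.
\end{remark}

\subsection{NP-completeness for \texorpdfstring{$\ell>\mu$}{l>mu}}

\begin{theorem}\label{hard}
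Fix integers $\ell>\mu\ge1$. Given $k$, a $\mu$-simple digraph $D_0$, and
$m_o,m_i:V\to\{0,1\}$, it is NP-complete to decide whether some feasible
digraph fits $(m_o,m_i)$.
\end{theorem}

\begin{proof}
Membership in NP follows by maximum flow computations. We reduce from 3SAT in
two steps. The intermediate problem is a matching problem with disjunctive
constraints, of the kind studied in \cite{DPSW}.

Consider a formula with at least one clause and with three literals in each
clause. We build a bipartite graph $G$ with one component for each variable and
one for each clause. For a variable with $h\ge1$ occurrences, take a cycle of
length $4h$, and let its two perfect matchings represent the two truth values.
For each occurrence, select an edge from the matching that makes the literal
true, in such a way that the selected edges are node-disjoint. For a clause,
take two nodes joined by three internally disjoint paths of length three. A
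perfect matching of this component omits exactly one of the three middle edges,
and any of them can be the omitted one. Assign the middle edges to the three
literals of the clause, and form a {\bf couple} from each middle edge and the
edge selected for the same occurrence. The couples are node-disjoint. The
formula is satisfiable if and only if $G$ has a perfect matching containing an
edge of every couple.

Let $S_0$ and $T_0$ be the colour classes of $G$, and let
$N:=|S_0|=|T_0|\ge4$. Number the couples from $1$ to $q$, and put
\[
k:=\ell(N-2)+2\mu+1 .
\]
Let $V$ consist of $S_0\cup T_0$ and of disjoint sets $L_0,L_1,\dots,L_q$ of
$2k$ new nodes each. For $j\ge1$, let $V_j$ consist of $L_j$ and the two nodes
of couple $j$ in $T_0$. Let $V_0$ be the set of the remaining nodes, so that
$S_0\cup L_0\subseteq V_0$. For distinct nodes $u$ and $v$, the digraph $D_0$
has $\mu$ arcs from $u$ to $v$, except that it has none in the following cases:
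\begin{itemize}
\item $u\in S_0$, $v\in T_0$, and $uv$ is an edge of $G$;
\item $v\in V_j$ and $u\notin V_j\cup S_0$, for some $j\ge1$;
\item $v\in L_j$ and $u$ is one of the two nodes of couple $j$ in $S_0$, for
some $j\ge1$.
\end{itemize}
Let $m_o:=\chi_{S_0}$ and $m_i:=\chi_{T_0}$. The digraphs $D$ that fit
$(m_o,m_i)$ and keep $H:=D_0+D$ $\mu$-simple are exactly the perfect matchings
of $G$, oriented from $S_0$ to $T_0$. We show that $H$ is $(k,\ell)$-connected
if and only if the matching meets every couple. When couple $j$ is under
discussion, we denote its edges by $u_1v_1$ and $u_2v_2$, with
$u_1,u_2\in S_0$. They lie in different components of $G$, so $D_0$ has $\mu$
arcs $u_1v_2$ and $\mu$ arcs $u_2v_1$.

Suppose that the matching misses couple $j$. Let $B:=V_j$,
$W:=S_0-\{u_1,u_2\}$, and $A:=V-(B\cup W)$. The only arcs of $H$ from $A$ to
$B$ are the $2\mu$ arcs just mentioned. So $d_H(A,B)+\ell|W|=k-1$, and
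\eqref{mixed} fails.

Suppose now that the matching meets every couple, and that $(A,B)$ violates
\eqref{mixed}. Let $W:=V-(A\cup B)$. Then $|W|<k$, and so $|L_j-W|>k$ for all
$j\ge0$. Each node of $V_j$ is joined in both directions to all other nodes of
$L_j$. As $d_H(A,B)<k$, it follows first that $L_j-W$, and then that $V_j-W$,
lies entirely in $A$ or entirely in $B$. Every node sends arcs to all other
nodes of $L_0$, and $A\ne\emptyset$, so $V_0-W\subseteq A$. As
$B\ne\emptyset$, we have $V_j-W\subseteq B$ for some $j\ge1$.

We now collect disjoint contributions to $d_H(A,B)+\ell|W|$. Each of the $N-2$
nodes of $S_0-\{u_1,u_2\}$ lies in $W$ or sends more than $k\ge\ell$ arcs to
$L_j-W$, and so it contributes at least $\ell$. The set $\{u_1,v_2\}$
contributes $\mu$ if it avoids $W$, and at least $\ell\ge\mu+1$ otherwise. The
same is true of $\{u_2,v_1\}$. If both sets avoid $W$, then an arc of $D$ in
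couple $j$ contributes one more. The total is at least $\ell(N-2)+2\mu+1=k$, a
contradiction.
\end{proof}

\section{Degree-constrained simple \texorpdfstring{$k$}{k}-connected digraphs}
\label{synthesis}

We now let $D_0$ have no arcs, and remove the independent families from Theorem
\ref{main}. Throughout this section, $\mu=\ell$ and $k\ge1$. Then \eqref{kmax}
reads $k\le\ell(n-1)$, and
\[
c(Z,X)=\ell\,|Z||X|-\ell\,|Z\cap X|.
\]

\subsection{Preparations}

For $\ell=1$, the following bounds are proved in \cite{BF3}, the second one by
counting arguments on independent families. We obtain them for every $\ell$ by
exhibiting fractional covers.

\begin{lemma}\label{bounds}
Let $k\le\ell(n-1)$, let $Z,X\subseteq V$ with $|X|\le|Z|$, and put $U:=V-Z$
and $Y:=V-X$.

\medskip\noindent{\bf (A)} If $\ell|X|\ge k$, then
$\nu(U,Y)\le(k-\ell|Z\cap X|)^+$.

\noindent{\bf (B)} If $\ell|X|<k$, then
$\nu(U,Y)\le|U|(k-\ell|X|)+\ell|X-Z|$.
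\end{lemma}

\begin{proof}
It suffices to find a vector $x\ge0$ on $U\times Y$ whose sum is the stated
bound, and for which $x(A,B)\ge k-\ell|W|$ whenever $A\subseteq U$ and
$B\subseteq Y$ are disjoint and non-empty and $W:=V-(A\cup B)$.

(A) Every such $W$ includes $Z\cap X$. Let $k':=k-\ell|Z\cap X|$. If $k'\le0$,
take $x=0$. Otherwise spread the amount $k'$ evenly over the arcs from $X-Z$ to
$Z-X$. Both sets have at least $k'/\ell$ elements, so the arcs at any one node
carry at most $\ell$ in total. The set $X-Z$ avoids $B$, and $Z-X$ avoids $A$.
So each of these arcs belongs to $A\times B$ or has an end in $W-(Z\cap X)$.
Hence $x(A,B)\ge k'-\ell|W-(Z\cap X)|=k-\ell|W|$.

(B) Let $k':=k-\ell|X|$. Then $0<k'\le\ell(|Y|-1)$, so
$\lambda:=k'/(|Y|-1)$ satisfies $0<\lambda\le\ell$. As $|U|\le|Y|$, there is an
injection $\varphi:U\to Y$ fixing each node of $U\cap Y$. For $u\in U$ and
$v\in Y$, let
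\[
x(uv):=\begin{cases}
\lambda&\text{if }v\ne\varphi(u),\\
\ell&\text{if }v=\varphi(u)\ne u,\\
0&\text{if }v=\varphi(u)=u.
\end{cases}
\]
Since $U-Y=X-Z$, the sum of $x$ is $|U|k'+\ell|X-Z|$. Let $s:=|A|+|B|-|Y|$.
Then $|\varphi(A)\cap B|\ge s$ and $|A||B|\ge|A|+|B|-1=|Y|-1+s$. As $A\times B$
contains no loop,
\[
x(A,B)=\lambda|A||B|+(\ell-\lambda)|\varphi(A)\cap B|
\ge\lambda(|Y|-1+s)+(\ell-\lambda)s=k'+\ell s=k-\ell|W|.\qedhere
\]
\end{proof}

\subsection{The characterization}

Theorem \ref{first} is the case $\ell=1$ of the next result. Its assumption
that some $\ell$-simple digraph meets the degree-constraint is equivalent to
$\Lambda(Z,X)\le c(Z,X)$ for all $Z,X\subseteq V$, by Theorem \ref{main} with
$k=0$.

\begin{theorem}\label{synth}
Assume that some $\ell$-simple digraph meets a degree-constraint in which
$f_o,f_i\ge k$. Such a digraph can be chosen $(k,\ell)$-connected if and only
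if
\begin{equation}\label{synthcond}
\Lambda(Z,X)+k\le\ell\,|Z||X|\quad\text{for all }Z,X\subset V.
\end{equation}
\end{theorem}

\begin{proof}
Let $(m_o,m_i)$ be the degrees of an $\ell$-simple digraph meeting the
degree-constraint. They lie between $k$ and $\ell(n-1)$, so \eqref{kmax} holds.

Necessity. Let $Z,X\subset V$. By Theorem \ref{main}, it suffices to show that
$\nu(V-Z,V-X)\ge k-\ell|Z\cap X|$. This is trivial unless $|Z\cap X|\le n-2$.
In that case, the non-empty sets $V-Z$ and $V-X$ have at least two elements
together. So their union can be partitioned into non-empty sets
$A\subseteq V-Z$ and $B\subseteq V-X$, and then $p(A,B)\ge k-\ell|Z\cap X|$.

Sufficiency. We verify $\Lambda(Z,X)\le b(Z,X)$ for all $Z,X\subseteq V$.
Reversing all arcs interchanges the roles of $Z$ and $X$, so we may assume that
$|X|\le|Z|$.

\medskip\noindent{\bf Case 1.} $\ell|X|\ge k$ and $Z\ne V$. Both sets are
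proper, so \eqref{synthcond} applies. Together with $\Lambda(Z,X)\le c(Z,X)$
and Lemma \ref{bounds} (A), it gives
\[
\Lambda(Z,X)\le\ell|Z||X|-\max\{k,\ \ell|Z\cap X|\}
=c(Z,X)-(k-\ell|Z\cap X|)^+\le b(Z,X).
\]

\noindent{\bf Case 2.} $\ell|X|<k$ or $Z=V$. Now
$b(Z,X)\ge\ell(n-1)|X|-k|V-Z|$. For $Z=V$ this holds with equality, and for
$\ell|X|<k$ it follows by subtracting the bound of Lemma \ref{bounds} (B) from
$c(Z,X)$. By \eqref{fourways},
\[
\Lambda(Z,X)\le\wt m_i(X)-\wt m_o(V-Z)\le\ell(n-1)|X|-k|V-Z|\le b(Z,X).\qedhere
\]
\end{proof}

For fixed $|Z|$ and $|X|$, each term of \eqref{Lambda} is maximized by letting
$Z$ consist of nodes with the largest values of $f_o$ or $g_o$, and $X$ of
nodes with the largest values of $f_i$ or $g_i$, whichever occurs in that term.
So \eqref{synthcond} amounts to $4n^2$ explicit inequalities.

We close with exactly specified total degrees. Here the obvious lower bound is
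the only obstacle to high connectivity.

\begin{corollary}\label{total}
Let $d:V\to\mathbb Z_+$ be the total degree function of some $\ell$-simple
digraph. Such a digraph can be chosen $(k,\ell)$-connected if and only if
$d(v)\ge2k$ for every $v\in V$.
\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency, consider the underlying multigraph, whose
edge multiplicities are at most $2\ell$. Orient its parallel edges in opposite
directions two by two, until at most one edge is left between any two nodes.
Orient the remaining edges so that the in-degree and the out-degree of each
node differ by at most one. We get an $\ell$-simple digraph, with $\gamma$
arcs, say, whose degrees $m_o(v)$ and $m_i(v)$ lie in
$\{\lfloor d(v)/2\rfloor,\lceil d(v)/2\rceil\}$ and so are at least $k$. Let
\[
\Phi(Z,X):=\wt m_o(Z)+\wt m_i(X)-\gamma-\ell|Z||X|.
\]
Call $(Z,X)$ violating if both sets are proper and $\Phi(Z,X)>-k$. By Theorem
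\ref{synth}, it suffices to show that this never happens. We have
\[
\Phi(Z,X)=\wt m_i(X)-\wt m_o(V-Z)-\ell|Z||X|\le(|V-Z|-1)(\ell|X|-k)-k .
\]
So a violating $(Z,X)$ has $|Z|\le n-2$ and $\ell|X|>k$. By symmetry, it also
has $|X|\le n-2$ and $\ell|Z|>k$.

Adding to $Z$ a node with $d(v)>2\ell|X|$, or deleting from $Z$ a node with
$d(v)\le2\ell|X|$, does not decrease $\Phi$. Such a step therefore keeps
$(Z,X)$ violating. Repeating it, and then doing the same for $X$, we may assume
that both sets have the form $\{v:d(v)>\theta\}$. Then one of them includes the
other, and so $\ell|Z\cap X|>k$. But the digraph is $\ell$-simple, so
$\Phi(Z,X)\le-\ell|Z\cap X|<-k$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF1} K. B\'erczi and A. Frank, Supermodularity in unweighted graph
optimization I: Branchings and matchings, \emph{Math. Oper. Res.} 43 (2018),
726--753.

\bibitem{BF3} K. B\'erczi and A. Frank, Supermodularity in unweighted graph
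optimization III: Highly connected digraphs, \emph{Math. Oper. Res.} 43 (2018),
763--780; arXiv:1608.05729.

\bibitem{DGHP} K. K. Dabrowski, P. A. Golovach, P. van 't Hof, and D. Paulusma,
Editing to Eulerian graphs, \emph{J. Comput. System Sci.} 82 (2016), 213--228;
arXiv:1410.6863.

\bibitem{DPSW} A. Darmann, U. Pferschy, J. Schauer, and G. J. Woeginger, Paths,
trees and matchings under disjunctive constraints, \emph{Discrete Appl. Math.}
159 (2011), 1726--1735.

\bibitem{Edmonds} J. Edmonds, Existence of $k$-edge connected ordinary graphs
with prescribed degrees, \emph{J. Res. Nat. Bur. Standards} 68B (1964), 73--74.

\bibitem{book} A. Frank, \emph{Connections in Combinatorial Optimization},
Oxford University Press, 2011.

\bibitem{FJ} A. Frank and T. Jord\'an, Minimal edge-coverings of pairs of sets,
\emph{J. Combin. Theory Ser. B} 65 (1995), 73--110.

\bibitem{FT} A. Frank and \'E. Tardos, Generalized polymatroids and submodular
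flows, \emph{Math. Programming} 42 (1988), 489--563.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, \emph{Geometric
Algorithms and Combinatorial Optimization}, Springer, 1988.

\bibitem{HLL} Y. Hong, Q. Liu, and H.-J. Lai, Characterization of digraphic
sequences with strongly connected realizations, \emph{J. Graph Theory} 84
(2017), 191--201.

\bibitem{KO} A. Kaneko and K. Ota, On minimally $(n,\lambda)$-connected graphs,
\emph{J. Combin. Theory Ser. B} 80 (2000), 156--171.

\bibitem{KT} Y. Kobayashi and K. Takazawa, Square-free 2-matchings in bipartite
graphs and jump systems, Technical Report METR 2008-40, University of Tokyo,
2008.

\bibitem{Lovasz83} L. Lov\'asz, Submodular functions and convexity, in:
\emph{Mathematical Programming: The State of the Art}, Springer, 1983,
235--257.

\bibitem{Lovasz97} L. Lov\'asz, The membership problem in jump systems,
\emph{J. Combin. Theory Ser. B} 70 (1997), 45--66.

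\bibitem{Makai} M. Makai, On maximum cost $K_{t,t}$-free $t$-matchings of
bipartite graphs, \emph{SIAM J. Discrete Math.} 21 (2007), 349--360.

\bibitem{WK} D. L. Wang and D. J. Kleitman, On the existence of $n$-connected
graphs with prescribed degrees ($n\ge2$), \emph{Networks} 3 (1973), 225--239.

\end{thebibliography}

\end{document}
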